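\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\AU}{\mathrm{AU}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sperner partition systems: the almost uniform conjecture\\ and the gap to the LYM bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SP(n,k)$ be the largest number of partitions of an $n$-set into $k$ nonempty parts whose parts, taken together, are distinct and form an antichain. A conjecture going back to Meagher, Moura and Stevens (2005) asserts that this maximum can always be attained using only parts of size $\lfloor n/k\rfloor$ and $\lceil n/k\rceil$. We disprove it. For an infinite family of parameter sets we determine $\SP(n,k)$ exactly and show that every maximum system needs a larger part. We also prove that, for each fixed $k\geq3$ and for $n$ not divisible by $k$, the proportion by which $\SP(n,k)$ falls short of the upper bound given by the LYM inequality has order exactly $\frac{\log n}{n}$.
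\end{abstract}

\section{Introduction}

An $(n,k)$-\emph{Sperner partition system} is a collection of partitions of an $n$-set, each with $k$ nonempty parts, in which a part of one partition is never contained in a part of another. The central problem about these systems is to find $\SP(n,k)$, the largest number of partitions that one can have. We always write $n=ck+r$ with $0\leq r\leq k-1$. Meagher, Moura and Stevens \cite{MMS}, who introduced the problem, deduced from the LYM inequality that $\SP(n,k)\leq\MMS(n,k)$, where
\[\MMS(n,k)=\left(\frac{k-r}{\binom{n}{c}}+\frac{r}{\binom{n}{c+1}}\right)^{-1}.\]
Equality holds when $r=0$, by Baranyai's theorem \cite{Bar}.

A partition is \emph{almost uniform} if it has $k-r$ parts of size $c$ and $r$ parts of size $c+1$, and a system is almost uniform if all its partitions are. Let $\AU(n,k)$ be the maximum size of an almost uniform $(n,k)$-Sperner partition system. It was conjectured in \cite{MMS} that the largest systems are almost uniform. Li and Meagher \cite{LM} found a maximum $(10,4)$-system that is not, and suggested the following form of the conjecture, which is also the one stated by Gowty and Horsley \cite{GH}.

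\begin{conjecture}[\cite{MMS,LM}]\label{c:AU}
$\SP(n,k)=\AU(n,k)$ for all $n\geq k\geq1$.
\end{conjecture}

The conjecture holds when $k$ divides $n$ \cite{MMS} and when $k=2$ \cite{LM}, and the exact and asymptotic values found in \cite{CCGHZ,GH} are all attained by almost uniform systems. Its analogue for set systems is also true. By the flat antichain theorem of Kisv\"olcsey \cite{Kis} and Lieby \cite{Lie}, any antichain can be replaced by one on two consecutive levels with the same number of sets and the same average set size. Our first main result is that Conjecture~\ref{c:AU} is nevertheless false.

\begin{theorem}\label{t:counter}
Let $h\geq24$ be a multiple of $12$, and let
\[t=\tfrac{h(h-6)}{2}-1,\quad m=\tfrac{t(t-h-1)-2}{2h},\quad n=mh+h-1,\quad r=\tfrac{t-2}{3},\quad k=\tfrac{n-r}{2},\quad p=mh+t.\]
Then
\begin{itemize}
\item[\textup{(a)}] $\SP(n,k)=p$; and
\item[\textup{(b)}] $\AU(n,k)=p-1$.
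\end{itemize}
\end{theorem}

For example, $h=24$ gives $\SP(20447,10188)=20639$ and $\AU(20447,10188)=20638$. The maximum system that we construct has one part of size $4$, and all its other parts have size $2$ or $3$. The proof does not use a computer.

Our second main result concerns fixed $k$. Here the best results that we know of are those of Chang, Colbourn, Gowty, Horsley and Zhou \cite{CCGHZ} and Gowty and Horsley \cite{GH}, which combine to give the following.

\begin{theorem}[\cite{CCGHZ,GH}]\label{t:known}
Let $k\geq3$ be fixed and let $n\to\infty$ through even integers, with $n\not\equiv2\pmod 6$ if $k=3$. Then $\SP(n,k)\sim\MMS(n,k)$.
\end{theorem}

Theorem~\ref{t:known} does not say how close $\SP(n,k)$ is to $\MMS(n,k)$. The constructions behind it divide the ground set into two halves, and the estimates in \cite{CCGHZ} lose a proportion of order $n^{-1/2}$. On the other hand, the exact result in \cite{LM} says that $\SP(n,2)=(1-\frac1n)\MMS(n,2)$ for odd $n$. We show that for $k\geq3$ the truth lies strictly between these two orders, and we determine it.

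\begin{theorem}\label{t:gap}
For each $k\geq3$ there are constants $C_1,C_2>0$ such that, for all sufficiently large $n$ not divisible by $k$,
\begin{itemize}
\item[\textup{(a)}] $\SP(n,k)\leq\bigl(1-C_1\frac{\log n}{n}\bigr)\MMS(n,k)$; and
\item[\textup{(b)}] $\AU(n,k)\geq\bigl(1-C_2\frac{\log n}{n}\bigr)\MMS(n,k)$.
\end{itemize}
\end{theorem}

Thus $\SP(n,k)$ and $\AU(n,k)$ both equal $(1-\Theta(\frac{\log n}{n}))\MMS(n,k)$. As a by-product, the restrictions on $n$ in Theorem~\ref{t:known} can be dropped; the case $k=3$, $n\equiv2\pmod6$ was conjectured in \cite{GH}. The logarithm is the one in the Kahn--Kalai--Linial theorem \cite{KKL}. Part (a) uses a form of that theorem due to O'Donnell and Wimmer \cite{OW}, and the antichain in part (b) is modelled on the tribes function of Ben-Or and Linial \cite{BL}.

Both theorems can be read as results on the detecting arrays \cite{CM} used in fault location, because the columns of a $(1,\bar1)$-detecting array with $n$ rows and $k$ symbols correspond to the partitions of an $(n,k)$-Sperner partition system (see \cite{CCGHZ}). In this language, Theorem~\ref{t:counter} says that insisting that each column use the symbols as evenly as possible can reduce the number of columns.

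Section~\ref{s:prelim} collects the tools we need. We prove the two parts of Theorem~\ref{t:counter} in Sections~\ref{s:1a} and~\ref{s:1b}, and those of Theorem~\ref{t:gap} in Sections~\ref{s:3a} and~\ref{s:3b}. We finish with some questions that remain open.

\section{Preliminaries}\label{s:prelim}

Logarithms are natural, and $[m]=\{1,\ldots,m\}$. Our hypergraphs may have repeated edges. A \emph{clutter} is a hypergraph without repeated edges whose edges form an antichain. A \emph{colouring} assigns colours to some of the edges of a hypergraph, with no restrictions, and $\deg_z(x)$ is the number of edges of colour $z$ that contain the vertex $x$. Given a partition $\{X_1,\ldots,X_s\}$ of the vertex set, the \emph{profile} of a set $E$ is $(|E\cap X_1|,\ldots,|E\cap X_s|)$. We call the partition \emph{symmetric} if every permutation of any one $X_w$ preserves the multiplicity of each set as an edge.

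As in \cite{CCGHZ,GH}, our constructions rely on a balancing theorem of Bryant \cite{Bry}. Since we need it with repeated edges, we include the short proof.

\begin{lemma}[cf.\ \cite{Bry}]\label{l:balance}
Let $\{X_1,\ldots,X_s\}$ be a symmetric partition for a hypergraph. Any colouring can be replaced by one in which each colour class has the same multiset of profiles as before, and $|\deg_z(x)-\deg_z(y)|\leq1$ for every colour $z$ and all $x,y$ in the same $X_w$.
\end{lemma}

\begin{proof}
Give the uncoloured edges a new colour. Among the colourings with the required profiles, choose one minimising $\sum_{z,x}\deg_z(x)^2$, and suppose that $\deg_z(x)\geq\deg_z(y)+2$ with $x,y\in X_w$. Match each edge $E$ containing $x$ but not $y$ with a copy $E'$ of $(E\setminus\{x\})\cup\{y\}$, bijectively, and draw an arc from the colour of $E$ to the colour of $E'$. At any colour $z'$, the outdegree minus the indegree is $\deg_{z'}(x)-\deg_{z'}(y)$. So there is a directed path from $z$ to a colour $z'$ with $\deg_{z'}(x)<\deg_{z'}(y)$. Exchange the colours of $E$ and $E'$ for each arc of this path. This preserves profiles. It moves one unit of degree from $x$ to $y$ in colour $z$, and one from $y$ to $x$ in colour $z'$, and changes no other degree. The sum of squares decreases, which is a contradiction.
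\end{proof}

The following is an immediate consequence.

\begin{lemma}[\cite{CCGHZ}]\label{l:colouring}
Let $H$ be a clutter on $n$ vertices with a symmetric partition $\{X_1,\ldots,X_s\}$. Suppose that $H$ has a colouring with $p$ colours in which each colour $z$ is used on $k$ edges and satisfies $\sum_{x\in X_w}\deg_z(x)=|X_w|$ for all $w$. Then there is an $(n,k)$-Sperner partition system with $p$ partitions, all of whose parts are edges of $H$.
\end{lemma}

We also use two results on shadows. The first is the case $c=2$ of the upper bound in \cite{CCGHZ}. For $x\geq1$, let $\LL_2(x)$ be the real number $y\geq2$ with $y(y-1)/2=x$.

\begin{theorem}[\cite{CCGHZ}]\label{t:KK}
Let $n=2k+r$ with $k\geq4$ and $2\leq r\leq k-1$. Then every integer $P$ with $\frac{n}{3r}\leq P\leq\SP(n,k)$ satisfies
\[\bigl\lceil(1-\tfrac{3r}{n})P\bigr\rceil+\LL_2\bigl(\lfloor\tfrac{3r}{n}P\rfloor\bigr)\leq n-1.\]
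\end{theorem}

For a family $\A$ of subsets of a given ground set, let $\mu_j(\A)$ be the proportion of $j$-subsets that belong to $\A$. If $\A$ consists of $j$-sets, let $\nabla\A$ be the family of $(j+1)$-sets containing a member of $\A$.

\begin{theorem}[\cite{OW}]\label{t:OW}
For each $\eta>0$ there is a $\delta>0$ such that the following holds for large $n$. Let $\A$ be a family of $j$-subsets of an $n$-set, with $\frac jn$ and $\mu_j(\A)$ both in $[\eta,1-\eta]$. Then
\[\mu_{j+1}(\nabla\A)\geq\mu_j(\A)+\delta\tfrac{\log n}{n},\]
unless there is a point $x$ such that the density of $\A$ among the $j$-sets containing $x$ and its density among the $j$-sets avoiding $x$ differ by at least $n^{-\eta}$.
\end{theorem}

\section{Proof of Theorem~\ref{t:counter}(a)}\label{s:1a}

In this section and the next, $h,t,m,n,r,k,p$ are as in Theorem~\ref{t:counter}, and we put
\[d=h-2\geq22\qquad\text{and}\qquad\sigma=\tfrac h2+4=\tfrac d2+5.\]
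We have $t\equiv5\pmod6$, so $r$ is an odd integer. Also $2m=\frac{h-6}{2}(t-h-2)+1$, where both factors in the product are odd. So $m$ is an integer, $n$ is odd and $k$ is an integer. From $t\geq9h-1$ we get $m\geq4t-9$, and hence
\begin{equation}\label{e:sizes}
t\geq8h,\qquad m\geq3t,\qquad r+h<\tfrac m6 .
\end{equation}
In particular $n=2k+r$ with $2\leq r<k$, so $c=2$. Direct substitution gives
\begin{equation}\label{e:ids}
3rp=nt+2,\qquad p=n-1+t-d,\qquad t=\tbinom d2-\sigma>\tbinom{d-1}{2}.
\end{equation}

Our ground set will consist of one cluster of size $h-1$ and $m$ clusters of size $h$. Every part with more than two points will lie inside a cluster, and every point will be in $t$ such parts. Since $(h-1)t\equiv1\pmod3$, this cannot be arranged in the small cluster with triples alone. The next lemma shows that one $4$-set is enough to repair this.

\begin{lemma}\label{l:small}
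On a set $X_0$ of $h-1$ points there is an antichain $\T$, consisting of one $4$-set and $\frac13((h-1)t-4)$ triples, such that each point is in exactly $t$ members of $\T$.
\end{lemma}

\begin{proof}
Let $Q$ be a $4$-subset of $X_0$ and let $R=X_0\setminus Q$. Select $4(\sigma-2)$ triples with exactly one point in $Q$, and $\frac13(\sigma(h-13)+16)$ triples inside $R$. The latter number is an integer because $\sigma\equiv1\pmod3$, and there are enough triples of each kind because $h\geq24$. Apply Lemma~\ref{l:balance} to the complete $3$-uniform hypergraph on $X_0$, with the partition $\{Q,R\}$ and the selected triples as the only colour class. We may then assume that each point of $Q$ is in $\sigma-2$ selected triples and each point of $R$ is in $\sigma$. Let $\T$ consist of $Q$ and all triples that are neither selected nor contained in $Q$. Every point is in $\binom d2-\sigma=t$ members of $\T$, and this determines the number of triples.
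\end{proof}

The second lemma will be used to distribute the pairs that join different clusters. Let $h^2K_m$ be the multigraph on $[m]$ with $h^2$ edges between each two distinct vertices.

\begin{lemma}\label{l:multigraph}
Let $C$ be a set of $p$ colours, $m$ of which are called special. For $z\in C$ and $w\in[m]$, let $b(z,w)\in\{0,\ldots,h\}$. Suppose that
\begin{itemize}
\item[\textup{(i)}] $\sum_{z}b(z,w)=h^2(m-1)$ for each $w$;
\item[\textup{(ii)}] for each $z$, the sum $\sum_wb(z,w)$ is even and $b(z,w)=h$ for all but at most $r+h$ values of $w$;
\item[\textup{(iii)}] $b(z,w)\geq h-4$ whenever $z$ is not special.
\end{itemize}
Then the edges of $h^2K_m$ can be coloured so that $\deg_z(w)=b(z,w)$ for all $z$ and $w$.
\end{lemma}

\begin{proof}
Let $\kappa_z=h$ if $z$ is special and $\kappa_z=4$ otherwise, and let $f_z(w)=b(z,w)-h+\kappa_z$. Then $0\leq f_z(w)\leq\kappa_z$, the sum $\sum_wf_z(w)$ is even, and $f_z(w)=\kappa_z$ for all but at most $r+h$ values of $w$. We first choose, one colour at a time, edge-disjoint subgraphs $F_z$ with degrees $f_z(w)$.

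When we reach $z$, at most $mh+4(p-m)\leq5mh$ edges have been used at any vertex. Call a pair of distinct vertices \emph{open} if at least $h$ edges between them are unused. Let $Z(w)$ consist of $w$ and all vertices that do not form an open pair with $w$. Then
\[|Z(w)|\leq\tfrac{5mh}{h^2-h}+1\leq D,\qquad\text{where } D=\tfrac{5m}{23}+1.\]
Let $F$ be a multigraph with as many edges as possible, subject to all its edges joining open pairs and $\deg_F(w)\leq f_z(w)$ for all $w$. Its multiplicities are at most $h$, so it can be formed from unused edges.

Suppose that $\deg_F(w)<f_z(w)$ for some $w$. By parity, either a second vertex $w'$ is also deficient, or $w$ is deficient by at least $2$, in which case we put $w'=w$. By maximality, all deficient vertices lie in $Z(w)\cap Z(w')$. So, by \eqref{e:sizes}, the degree sum of $F$ is at least $\kappa_z(m-r-h-D)>2\kappa_zD$. Consider each edge of $F$ with both of its orientations. At most $\kappa_zD$ oriented edges start in $Z(w)$ and at most $\kappa_zD$ end in $Z(w')$. Hence $F$ has an edge $vv'$ with $v\notin Z(w)$ and $v'\notin Z(w')$. Replacing it with $wv$ and $w'v'$ contradicts maximality. So we can take $F_z=F$.

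By (i), the edges in no $F_z$ form a regular multigraph of even degree $(p-m)(h-4)$. By Petersen's theorem it decomposes into $2$-factors. Assign each colour $z$ to $F_z$ and, if $z$ is not special, to $\frac{h-4}{2}$ of these $2$-factors.
\end{proof}

\begin{lemma}\label{l:construction}
There is an $(n,k)$-Sperner partition system with $p$ partitions, all but at most one of which are almost uniform.
\end{lemma}

\begin{proof}
Let $X_0,X_1,\ldots,X_m$ be disjoint \emph{clusters}, with $|X_0|=h-1$ and $|X_w|=h$ for $w\in[m]$. Divide each of $X_1,\ldots,X_m$ into $\frac h2$ \emph{twin pairs}. Let $H$ be the hypergraph on the union of the clusters whose edges are
\begin{itemize}
\item the members of the family $\T$ from Lemma~\ref{l:small};
\item the twin pairs;
\item the triples inside one of $X_1,\ldots,X_m$ that meet three different twin pairs; and
\item the \emph{cross pairs}, that is, the pairs meeting two different clusters.
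\end{itemize}
Then $H$ is a clutter. We colour it from a set $C$ of $p$ colours in five steps.

\smallskip\noindent\textbf{Step 1.} Give the members of $\T$ distinct colours. Let $E_z$ be the member with colour $z$, or $E_z=\emptyset$ if there is none. Each $x\in X_0$ lies outside $E_z$ for exactly $p-t=mh$ colours $z$. Form a bipartite graph by taking $h$ copies of each $x\in X_0$ and sharing these colours among them as neighbours, $m$ to each copy. Each colour has degree at most $h-1\leq m$. By K\"onig's theorem, the edges can be labelled from $[m]$ so that edges sharing a vertex have different labels. For each edge with label $w$ from a copy of $x$ to a colour $z$, assign $z$ to an uncoloured cross pair joining $x$ to $X_w$. This colours all the cross pairs meeting $X_0$. Each colour now covers every point of $X_0$ exactly once, and is used on at most one pair meeting any given $X_w$ with $w\in[m]$.

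\smallskip\noindent\textbf{Step 2.} Let $r_z$ be $r$, $r-1$ or $r-2$ according as $|E_z|$ is $0$, $3$ or $4$. By \eqref{e:ids},
\[\sum_zr_z=rp-\tfrac13\bigl((h-1)t-4\bigr)-2=\tfrac13mht.\]
Write out the sequence $1,\ldots,m$ a total of $\frac13ht$ times, and cut the result into intervals, one of length $r_z$ for each colour $z$. No interval has a repeated term. For each $w$ in the interval for $z$, assign $z$ to an uncoloured triple of $H$ in $X_w$. This is possible because there are $\frac16h(h-2)(h-4)\geq\frac13ht$ such triples.

\smallskip\noindent\textbf{Step 3.} For each $w\in[m]$, at most $h(h-1)+\frac13ht\leq p-m$ colours have been used on edges meeting $X_w$. So there are distinct colours $z_1,\ldots,z_m$ such that $z_w$ has not been used on any edge meeting $X_w$. Call these colours special, and assign $z_w$ to all the twin pairs in $X_w$.

\smallskip\noindent\textbf{Step 4.} For $w\in[m]$, let $b(z,w)=h-\sum_{x\in X_w}\deg_z(x)$ in the colouring so far. Then $b(z_w,w)=0$, and $h-4\leq b(z,w)\leq h$ if $z\neq z_w$. For a given $z$, at most $r+(h-1)+1$ values of $w$ have $b(z,w)\neq h$. Also
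\[\sum_zb(z,w)=ph-h(h-1)-ht-h=h^2(m-1),\]
and $\sum_wb(z,w)\equiv3r_z+(h-1-|E_z|)\equiv0\pmod2$ because $h$ is even and $r$ is odd. So Lemma~\ref{l:multigraph} applies. Identify the cross pairs avoiding $X_0$ with the edges of $h^2K_m$ and colour them accordingly. Now $\sum_{x\in X_w}\deg_z(x)=h$ for all $z\in C$ and $w\in[m]$. The edges $E$ of any one colour satisfy $\sum|E|=n$ and $\sum(|E|-2)=r$, so there are $k$ of them.

\smallskip\noindent\textbf{Step 5.} Set aside the edges that are twin pairs, and contract each twin pair to a single vertex. The other edges of $H$ become the edges of a hypergraph with repeated edges. The contracted clusters and the single points of $X_0$ form a symmetric partition for it. On the $\frac h2$ vertices of the $w$th contracted cluster, the colour $z_w$ has total degree $0$ and every other colour has total degree $h$. By Lemma~\ref{l:balance}, we can recolour so that each colour other than $z_w$ has degree $2$ at each of these vertices. Undo the contraction and restore the twin pairs with their colours.

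\smallskip
Each colour is still used on $k$ edges. It has total degree $2$ on each twin pair and degree $1$ at each point of $X_0$. The twin pairs and the single points of $X_0$ form a symmetric partition for $H$, so Lemma~\ref{l:colouring} gives a system with $p$ partitions. Only one edge of $H$ has size other than $2$ or $3$, so at most one of the partitions is not almost uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}(a)]
Lemma~\ref{l:construction} gives $\SP(n,k)\geq p$. For $P=p+1$ we have $3rP=nt+t$ by \eqref{e:ids}, so $\lfloor\frac{3r}{n}P\rfloor=t$. The left side of the inequality in Theorem~\ref{t:KK} is then
\[p+1-t+\LL_2(t)=n-d+\LL_2(t),\]
which exceeds $n-1$ because $t>\binom{d-1}{2}$. Hence $\SP(n,k)\leq p$.
\end{proof}

\section{Proof of Theorem~\ref{t:counter}(b)}\label{s:1b}

Deleting one partition from the system in Lemma~\ref{l:construction} shows that $\AU(n,k)\geq p-1$. Suppose, throughout this section, that there is an almost uniform system with $p$ partitions. We show that its triples are forced into clusters of size $h-1$ or $h$, and then obtain a contradiction modulo $3$. A small argument of the same kind is used in \cite{LM} to show that $\SP(7,3)=5$. For related work on the graphs covered by triple systems with degree conditions, see \cite{FZ,KLRR}.

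Let $t+e(x)$ be the number of triples of the system that contain the point $x$. There are $rp$ triples, so \eqref{e:ids} gives
\begin{equation}\label{e:excess}
\sum_xe(x)=2.
\end{equation}
The point $x$ is in $p-t-e(x)$ parts of size $2$. So, again by \eqref{e:ids},
\begin{equation}\label{e:nonpairs}
\text{there are exactly $d+e(x)$ points $y\neq x$ such that $\{x,y\}$ is not a part.}
\end{equation}
Let $G$ be the graph on the ground set whose edges are the pairs contained in a triple of the system. No edge of $G$ is a part, so $\deg(x)\leq d+e(x)$. Let $N(x)$ be the neighbourhood of $x$ in $G$, and let $\omega(x)$ be the number of nonadjacent pairs of vertices in $N(x)$.

\begin{lemma}\label{l:degrees}
For each $x$ we have $\deg(x)=d+i$ for some $i$ with $0\leq i\leq e(x)\leq2$, and $\omega(x)\leq\sigma+id$.
\end{lemma}

\begin{proof}
Each triple containing $x$ gives an edge inside $N(x)$, so $t+e(x)+\omega(x)\leq\binom{\deg(x)}{2}$. If $e(x)=-j$ with $1\leq j\leq d$, then $t-j\leq\binom{d-j}{2}$, which rearranges to $\frac12j(2d-3-j)\leq\sigma$. This is false, because the left side is at least $d-2$. So $e(x)\geq0$ for all $x$, and $e(x)\leq2$ by \eqref{e:excess}. Now $t>\binom{d-1}{2}$ gives $\deg(x)\geq d$. Finally $\omega(x)\leq\binom{d+i}{2}-t-i\leq\sigma+id$.
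\end{proof}

Call $x$ \emph{light} if $e(x)=0$ and \emph{heavy} otherwise. There are at most two heavy vertices, and a light vertex $x$ has $\deg(x)=d$ and $\omega(x)\leq\sigma$.

\begin{lemma}\label{l:components}
Every component of $G$ has $h-1$ or $h$ vertices.
\end{lemma}

\begin{proof}
The minimum degree is at least $h-2$, so we need only show that each component has at most $d+2$ vertices. Let $u$ be light and let $S=N(u)\cup\{u\}$. The number of edges leaving $S$ is
\[2\omega(u)+\sum_{v\in N(u)}(\deg(v)-d)\leq2\sigma+2=d+12.\]
Suppose that $z\notin S$ has degree $d+i$ and has $j$ neighbours in $S$. Of the $j(d+i-j)$ pairs between $N(z)\cap S$ and $N(z)\setminus S$, at most $d+12-j$ are edges. Since $\omega(z)\leq\sigma+id$, it follows that
\[j(d+i+1-j)-id\leq\tfrac{3d}{2}+17.\]
The left side is concave in $j$, and at $j=5$ and at $j=d-2$ it is at least $3d-10>\frac{3d}{2}+17$. So $j\leq4$ or $j\geq d-1$. Because $2(d-1)>d+12$, at most one vertex $z$ has $j\geq d-1$. Let $S'$ consist of $S$ together with this vertex if it exists. Then $|S'|\leq d+2$, and each vertex outside $S'$ has at most four neighbours in $S$.

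We claim that no light vertex $v\in S'$ has a neighbour $y\notin S'$. If $v\notin S$, then $y$ is nonadjacent to at least $d-5$ neighbours of $v$ in $S$, so $\omega(v)\geq d-5>\sigma$. If $v\in S$, then $v\in N(u)$; suppose that $v$ has $a$ neighbours outside $S$. Then $y$ is nonadjacent to at least $d-a-3$ neighbours of $v$ in $S$, and the other $a-1$ outside neighbours of $v$ are nonadjacent to $u$. So $\omega(v)\geq d-4>\sigma$. Both cases are impossible, and the claim follows.

Let $G_0$ be the subgraph induced by the light vertices. For a component $K$ of $G_0$, let $K^+$ consist of the vertices of $K$ and their neighbours in $G$. Applying the claim with $u\in K$ shows that $|K^+|\leq d+2$.

Now let $x$ be heavy, with a neighbour $v\in K$. Since $\omega(v)\leq\sigma$, the vertices $x$ and $v$ have at least $d-1-\sigma\geq5$ common neighbours, at most one of them heavy. So $x$ has at least five neighbours in $K$. Also, $x$ has at least $d-1$ light neighbours in all. If they were not all in the same component of $G_0$, we would have $\omega(x)\geq5(d-6)>\sigma+2d$, contrary to Lemma~\ref{l:degrees}. So each heavy vertex lies in exactly one of the sets $K^+$. If two heavy vertices are adjacent, then they lie in a triple whose third vertex is light, and so they lie in the same $K^+$. Hence the sets $K^+$ are the components of $G$.
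\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}(b)]
Since $h$ does not divide $n$, Lemma~\ref{l:components} gives a component $W$ with $h-1=d+1$ vertices. Every triple that meets $W$ lies inside $W$, so $(h-1)t+\sum_{x\in W}e(x)$ is divisible by $3$. As $(h-1)t\equiv1\pmod3$, we must have $\sum_{x\in W}e(x)=2$. By \eqref{e:excess}, all vertices outside $W$ are light.

Let $x\in W$ be heavy. By \eqref{e:nonpairs}, more than $d$ points fail to form a part with $x$, so one such point $y$ lies outside $W$. Because $y$ is light, the points that fail to form a part with $y$ are precisely its $d$ neighbours in $G$. So $x$ is adjacent to $y$, although they are in different components. This contradiction shows that $\AU(n,k)\leq p-1$.
\end{proof}

\section{Proof of Theorem~\ref{t:gap}(a)}\label{s:3a}

We now discard the notation of the last two sections. From here on $k\geq3$ is fixed, $r\neq0$, $n$ is large, and implied constants may depend on $k$. Note that $\binom nc$, $\binom{n}{c+1}$ and $\MMS(n,k)$ all have the same order of magnitude. We first reduce to almost uniform systems, by keeping track of the loss in the convexity argument that yields $\MMS(n,k)$.

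\begin{lemma}\label{l:stability}
In a system with $(1-\e)\MMS(n,k)$ partitions, the number of partitions that are not almost uniform is $O(\e\,\MMS(n,k))$.
\end{lemma}

\begin{proof}
The function $f(j)=1/\binom nj=(n+1)\int_0^1y^j(1-y)^{n-j}\,dy$ is convex on $\{0,\ldots,n\}$. Let $g$ be the affine function that agrees with $f$ at $c$ and $c+1$. The sum of $g(|E|)$ over the parts $E$ of any one partition is $(k-r)f(c)+rf(c+1)=1/\MMS(n,k)$. So the LYM inequality gives
\[\sum_E\bigl(f(|E|)-g(|E|)\bigr)\leq\e,\]
where the sum is over all parts of the system. The second differences of $f$ at $c$ and $c+1$ are asymptotic to $\frac{(k-2)^2}{k-1}f(c)$ and $\frac{(k-2)^2}{k-1}f(c+1)$. By convexity, $f(j)-g(j)=\Omega(1/\binom nc)$ for all $j\notin\{c,c+1\}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}(a)]
By Lemma~\ref{l:stability}, it suffices to show that $\e=\Omega(\frac{\log n}{n})$ for any almost uniform system with $p=(1-\e)\MMS(n,k)$ partitions. We may assume that $\e\leq\frac{\log n}{n}$. Let $\A$ and $\B$ be the families of parts of sizes $c$ and $c+1$, and let $a=\mu_c(\A)$ and $b=\mu_{c+1}(\B)$. Then $a+b=1-\e$, and both $a$ and $b$ are bounded away from $0$.

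For a point $x$, let $a_x$ and $a'_x$ be the densities of $\A$ among the $c$-sets containing $x$ and avoiding $x$. Define $b_x$ and $b'_x$ similarly for $\B$. The LYM inequality on the other $n-1$ points gives $a_x+b_x\leq1$ and $a'_x+b'_x\leq1$. Since
\[1-\e=a+b=\tfrac cn(a_x+b_x)+\bigl(1-\tfrac cn\bigr)(a'_x+b'_x)+O\bigl(\tfrac1n\bigr),\]
it follows that $(a_x-a)+(b_x-b)=O(\frac{\log n}{n})$. Every point is in exactly $p$ parts, so $a_x\binom{n-1}{c-1}+b_x\binom{n-1}{c}=p$. Averaging this over $x$ and subtracting gives
\[(a_x-a)+\tfrac{n-c}{c}(b_x-b)=0.\]
Because $\frac{n-c}{c}\geq k-1\geq2$, these two relations show that $a_x-a=O(\frac{\log n}{n})$. Hence $a_x-a'_x=O(\frac{\log n}{n})$ for every $x$.

So Theorem~\ref{t:OW} applies to $\A$ with a suitable constant $\eta$, and the exceptional case does not occur. As $\nabla\A$ is disjoint from $\B$, we obtain
\[a+\delta\tfrac{\log n}{n}\leq\mu_{c+1}(\nabla\A)\leq1-b=a+\e.\qedhere\]
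\end{proof}

\section{Proof of Theorem~\ref{t:gap}(b)}\label{s:3b}

We divide the ground set into blocks of logarithmic size, and order sets according to their largest intersections with the blocks. Our clutter consists of the $c$-sets that are high in this order and the $(c+1)$-sets that are low in it. Lemma~\ref{l:slow} shows that little is wasted between these two families. Lemma~\ref{l:mixing} shows that almost any $k$ sets of suitable sizes can be moved to a partition by symmetries of the block structure, and this lets us use almost all of the clutter.

Let $K$ be a large constant depending on $k$, and put
\[h=k\lceil K\log n\rceil,\qquad m=\lfloor n/h\rfloor,\qquad u=\tfrac1k\sqrt{2(k-1)h\log n}.\]
Let the ground set $X$ be the disjoint union of \emph{blocks} $X_1,\ldots,X_m$ of size $h$ and a remainder $X_0$ of size less than $h$, and let $Y=X\setminus X_0$. In this section $\mu_j$ refers to the $j$-subsets of $Y$. Let $J$ be the set of integers $j$ with $|j-\frac{mh}{k}|\leq h$. Then $|S\cap Y|\in J$ for every $S\subseteq X$ of size $c$ or $c+1$.

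For $S\subseteq Y$, the \emph{deviation} of $S$ in the block $X_w$ is the integer $|S\cap X_w|-\frac hk$. The \emph{histogram} $\nu_S$ gives, for each integer $\xi$, the number $\nu_S(\xi)$ of blocks in which $S$ has deviation $\xi$.

We write $\Prob_*$ and $\Ex_*$ for probability and expectation when each point of $Y$ is placed in a random set $S$ independently with probability $\frac1k$. For $j$ or $j-1$ in $J$ we have
\begin{equation}\label{e:level}
\Prob_*(|S|=j)=\Omega(n^{-1/2}).
\end{equation}
Let $\lambda(\xi)=\Ex_*\nu_S(\xi)$. For $-\frac hk\leq\xi\leq h-\frac hk$,
\begin{equation}\label{e:ratio}
\frac{\lambda(\xi+1)}{\lambda(\xi)}=\frac{h/k-\xi/(k-1)}{h/k+\xi+1},
\end{equation}
so $\lambda$ is unimodal with its maximum at $0$. A \emph{row} is a vector $\rho=(\rho_1,\ldots,\rho_k)$ of integers, each at least $-\frac hk$, with sum $0$. For a row $\rho$, let
\[\Lambda(\rho)=\frac{m\,h!}{k^h\prod_i(h/k+\rho_i)!}.\]
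For each $i$, the sum of $\Lambda(\rho)$ over the rows with $\rho_i=\xi$ is $\lambda(\xi)$. When $|\xi|$ and all the $|\rho_i|$ are at most $2u$, Stirling's formula gives
\[\log\frac{\lambda(\xi)}{m}\approx-\Bigl(\frac{\xi}{u}\Bigr)^2\log n\qquad\text{and}\qquad\log\frac{\Lambda(\rho)}{m}\approx-\frac{k-1}{k}\sum_i\Bigl(\frac{\rho_i}{u}\Bigr)^2\log n,\]
with additive errors $O(u^3/h^2+\log h)=O(K^{-1/2}\log n+\log h)$ whose implied constants do not depend on $K$. We fix $K$ so large that, for large $n$, we have $u\leq\frac{h}{10k}$ and, in this range,
\begin{equation}\label{e:gauss}
n^{0.99-(\xi/u)^2}\leq\lambda(\xi)\leq n^{1.01-(\xi/u)^2}\qquad\text{and}\qquad\Lambda(\rho)\geq n^{0.99-\sum_i(\rho_i/u)^2}.
\end{equation}
Now that $K$ is fixed, $u=\Theta(h)=\Theta(\log n)$.

Call $S\subseteq Y$ \emph{typical} if $\nu_S(\xi)=0$ whenever $|\xi|>1.7u$, and $|\nu_S(\xi)-\lambda(\xi)|\leq(\sqrt{\lambda(\xi)}+1)n^{0.01}$ for all $\xi$. Under $\Prob_*$, the first condition fails with probability at most $(h+1)n^{-1.88}$ by \eqref{e:gauss}, and the second with probability $O(n^{-2})$ by Chernoff's bounds. So, by \eqref{e:level},
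\begin{equation}\label{e:typical}
\mu_j(\{S:S\text{ is not typical}\})=o(1/n)\qquad\text{for all }j\in J.
\end{equation}

\begin{lemma}\label{l:mixing}
Let $S_1,\ldots,S_k$ be typical subsets of $Y$ with $\sum_i|S_i|=mh$. Then there is an $m\times k$ matrix with all row sums $0$ whose $i$th column contains each $\xi$ exactly $\nu_{S_i}(\xi)$ times.
\end{lemma}

\begin{proof}
Let $M_i$ be the multiset of the $m$ deviations of $S_i$. The entries of $M_1,\ldots,M_k$ have total sum $0$, and we must arrange them into rows. A \emph{tripod of size} $|\xi|$ is a row with entries $\xi$, $-\lfloor\xi/2\rfloor$ and $-\lceil\xi/2\rceil$ in three distinct positions and zeros elsewhere. It is \emph{small} if $|\xi|\leq\frac u2+1$.

\smallskip\noindent\textbf{Step 1.} By typicality and \eqref{e:gauss}, at most $n^{0.02}$ entries have absolute value greater than $u$, and none has absolute value greater than $1.7u$. On the other hand, each $\xi$ with $|\xi|\leq0.85u+1$ occurs at least $n^{0.2}$ times in each $M_i$. So we can complete each entry of absolute value greater than $u$ to a tripod, using different entries for different tripods. Remove these rows. The remaining multisets $M'_i$ have a common size $m'$, their entries lie in $[-u,u]$, and the multiplicity of each $\xi$ in $M'_i$ is within $n^{0.52}$ of $\lambda(\xi)$.

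\smallskip\noindent\textbf{Step 2.} Form a list containing $\lfloor\Lambda(\rho)\rfloor$ copies of each row $\rho$. In each column of the list, $\xi$ occurs between $\lambda(\xi)-(h+1)^k$ and $\lambda(\xi)$ times. A small tripod has $\sum_i\rho_i^2\leq(\frac38+o(1))u^2$, so it occurs at least $n^{0.6}$ times by \eqref{e:gauss}. \emph{Reserve} $\lceil n^{0.57}\rceil$ copies of each small tripod. There are at most $n^{0.58}$ reserved rows, and each value appearing in them occurs at least $n^{0.7}$ times in each $M'_i$.

As long as some $\xi$ occurs more often in column $i$ of the list than in $M'_i$, there is therefore an unreserved row with $\xi$ in column $i$, and we delete one. This stops after at most $k(h+1)n^{0.52}$ deletions. Each column of the list is then a submultiset of the corresponding $M'_i$. Call the entries of $M'_1,\ldots,M'_k$ that are not accounted for by the list \emph{loose}. There are at most $n^{0.53}$ loose entries, and their sum is $0$.

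\smallskip\noindent\textbf{Step 3.} We work in the free abelian group with basis elements $\langle i,\xi\rangle$ for $i\in[k]$ and $\xi\neq0$. Put $\langle i,0\rangle=0$, identify a row $\rho$ with $\sum_i\langle i,\rho_i\rangle$, and let $\varphi(i,\xi)=\langle i,\xi\rangle-\xi\langle1,1\rangle$. The tripods of size $1$ are the elements $\langle i,1\rangle+\langle i',-1\rangle$ with $i\neq i'$. Since $k\geq3$, each $\varphi(i,\pm1)$ is a signed sum of at most three of them. For $|\xi|\geq2$ and distinct $i,i',i''$, we have
\[\varphi(i,\xi)=\rho-\varphi(i',-\lfloor\xi/2\rfloor)-\varphi(i'',-\lceil\xi/2\rceil),\]
where $\rho$ is a tripod of size $|\xi|$. By induction, for $1\leq|\xi|\leq u$ the element $\varphi(i,\xi)$ is a signed sum of at most $4|\xi|-1$ tripods. All these tripods are small except possibly the first, and that one has a positive sign.

Because the loose entries sum to $0$, the sum of $\langle i,\xi\rangle$ over the loose entries equals the sum of $\varphi(i,\xi)$ over them. It is thus a signed sum of at most $n^{0.54}$ tripods, in which only small tripods have negative signs. Add the positive tripods to the list and delete the negative ones from the reserve. Each column now has exactly the required nonzero entries, and the number of rows is within $2n^{0.54}$ of $m'$. The zero row is a small tripod, so we can add or delete copies of it to obtain exactly $m'$ rows. The columns are then $M'_1,\ldots,M'_k$, and we finish by restoring the rows from Step~1.
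\end{proof}

For subsets $S$ and $T$ of $Y$, write $S\prec T$ if $\nu_S\neq\nu_T$ and $\nu_S(\xi)<\nu_T(\xi)$ at the largest $\xi$ where they differ. Write $S\preceq T$ if $S\prec T$ or $\nu_S=\nu_T$. This is a total preorder, and $S\prec T$ whenever $S$ is a proper subset of $T$. A family $\U$ is an \emph{upper family} if $T\in\U$ whenever $S\in\U$ and $S\preceq T$.

\begin{lemma}\label{l:slow}
For every upper family $\U$ and every $j\in J$, we have $\mu_{j+1}(\U)-\mu_j(\U)=O(\frac{\log n}{n})$.
\end{lemma}

\begin{proof}
We may assume that $\U$ is nonempty. Let $\theta$ be the histogram of a least member of $\U$, and let $I_\xi(T)$ be the indicator of the event that $\nu_T(\xi')=\theta(\xi')$ for all $\xi'>\xi$.

Choose a uniformly random $(j+1)$-set $T\subseteq Y$ and a uniformly random point $x\in T$. The difference to be bounded is the probability that $T\in\U$ and $T\setminus\{x\}\notin\U$. Suppose that this happens, and that $T$ has deviation $\xi$ in the block containing $x$. The histograms of $T$ and $T\setminus\{x\}$ agree above $\xi$, and $\theta$ lies between them in the order, so $I_\xi(T)=1$. Let $\xi_0=\lceil0.7u\rceil$ and
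\[F(T)=mI_{\xi_0-1}(T)+\sum_{\xi\geq\xi_0}\nu_T(\xi)I_\xi(T).\]
Then $\sum_\xi\nu_T(\xi)I_\xi(T)\leq F(T)\leq2m$, and hence
\[\mu_{j+1}(\U)-\mu_j(\U)\leq\frac{h}{j+1}\,\Ex_*\bigl[F(T)\bigm||T|=j+1\bigr].\]
It suffices to show that this conditional expectation is $O(1)$.

We first show that $\Ex_*F=O(1)$. Consider $m$ or $m-1$ of the blocks, and a set $\Xi$ of at most five possible deviations, each at least $\xi_0$. Prescribe, for each $\xi\in\Xi$, how many of these blocks have deviation $\xi$. We claim that all the prescribed numbers are attained with probability
\begin{equation}\label{e:anti}
O\Bigl(\prod_{\xi\in\Xi}\lambda(\xi)^{-1/2}\Bigr).
\end{equation}
A given block has its deviation in $\Xi$ with probability $o(1)$. So if the prescribed numbers sum to more than $\frac m3$, the probability is $e^{-\Omega(m)}$. Otherwise, reveal the numbers one at a time. Given that the earlier ones are as prescribed, the number for $\xi$ is binomial with variance at least $\frac14\lambda(\xi)$, and so it takes any one value with probability $O(\lambda(\xi)^{-1/2})$. This proves \eqref{e:anti}.

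Taking $\Xi=\{\xi_0,\ldots,\xi_0+4\}$, where $\lambda(\xi)\geq n^{0.49}$, gives $\Ex_*[mI_{\xi_0-1}]=o(1)$. For $\xi\geq\xi_0$, the quantity $\Ex_*[\nu_T(\xi)I_\xi(T)]$ equals $\lambda(\xi)$ times the probability that the histogram on $m-1$ given blocks agrees with $\theta$ above $\xi$. It is therefore at most $\lambda(\xi)$. If $\lambda(\xi)\geq1$, then $\xi\leq1.1u$ by \eqref{e:gauss}, and $\lambda(\xi+i)\geq2^{-i}\lambda(\xi)$ for $i\leq4$ by \eqref{e:ratio}. In this case \eqref{e:anti} with $\Xi=\{\xi+1,\ldots,\xi+4\}$ bounds the same quantity by $O(\lambda(\xi)^{-1})$. For $\xi\geq\xi_0$ the ratio \eqref{e:ratio} is at most a constant less than $1$, because $u=\Theta(h)$. Thus $\sum_{\xi\geq\xi_0}\min\{\lambda(\xi),\lambda(\xi)^{-1}\}=O(1)$, and $\Ex_*F=O(1)$.

It remains to condition on $|T|$. Mark $\xi_0-1$ points in each block, and call a block \emph{safe} if at most $\frac hk$ of its unmarked points are in $T$. A safe block has deviation less than $\xi_0$, whichever of its marked points are in $T$. Each block is safe with probability $1-o(1)$, independently of the others, so with probability $1-e^{-\Omega(m)}$ at least $\frac m2$ blocks are safe. Reveal $T$ everywhere except on the marked points of the safe blocks. This determines $F(T)$. If at least $\frac m2$ blocks are safe, then $\Omega(n)$ points remain unrevealed, and the conditional probability that $|T|=j+1$ is $O(n^{-1/2})$. Therefore
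\[\Ex_*\bigl[F(T)\mathbf{1}_{|T|=j+1}\bigr]\leq O(n^{-1/2})\,\Ex_*F+2me^{-\Omega(m)}=O(n^{-1/2}),\]
and the result follows from \eqref{e:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}(b)]
Let $\Delta=\Theta(\frac{\log n}{n})$ be an upper bound for the differences in Lemma~\ref{l:slow}. For $j\in J$, the $j$-sets with the same histogram as a given set $S$ have density at most $\Delta$. To see this, apply Lemma~\ref{l:slow} to $\U=\{T:S\prec T\}$, noting that adding a point to any set $T$ with $S\preceq T$ gives a member of $\U$. Let
\[\alpha=\frac{(k-r)\MMS(n,k)}{\binom nc}\qquad\text{and}\qquad\beta=\frac{r\,\MMS(n,k)}{\binom{n}{c+1}}.\]
Then $\alpha+\beta=1$, and both are bounded away from $0$. For $j\in J$, define
\begin{align*}
\A_j&=\bigl\{S\in\tbinom Yj:S\text{ is typical and }\mu_j(\{T:S\preceq T\})\leq\alpha-\Delta\bigr\},\\
\B_j&=\bigl\{S\in\tbinom Yj:S\text{ is typical and }\mu_j(\{T:T\preceq S\})\leq\beta-\Delta\bigr\}.
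\end{align*}
By the observation above and \eqref{e:typical}, $\mu_j(\A_j)\geq\alpha-3\Delta$ and $\mu_j(\B_j)\geq\beta-3\Delta$.

Let $H$ be the hypergraph on $X$ whose edges are the $c$-sets $E$ with $E\cap Y\in\A_{|E\cap Y|}$ and the $(c+1)$-sets $E$ with $E\cap Y\in\B_{|E\cap Y|}$. The partition $\{X_0,\ldots,X_m\}$ is symmetric for $H$. If $H$ were not a clutter, some $S\in\A_j$ would be contained in a member of $\B_{j'}$ with $j'\in\{j,j+1\}$. The upper family $\U=\{T:S\preceq T\}$ would then have $\mu_j(\U)\leq\alpha-\Delta$ and $\mu_{j'}(\U)\geq1-(\beta-\Delta)=\alpha+\Delta$, contrary to the choice of $\Delta$. So $H$ is a clutter.

We next define a random matrix whose columns are profiles of edges. Choose a uniformly random ordered partition $(P_1,\ldots,P_k)$ of $X$ in which the first $k-r$ parts have size $c$ and the others have size $c+1$. Let $j_i=|P_i\cap Y|$. Choose $S_i$ uniformly at random from $\A_{j_i}$ if $i\leq k-r$, and from $\B_{j_i}$ otherwise. Let $E_i=(P_i\cap X_0)\cup S_i$, which is an edge of $H$. For any edge $E$ of size $c$, with $|E\cap Y|=j$, and any $i\leq k-r$,
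\[\Prob(E_i=E)=\frac{\binom{mh}{j}}{\binom nc}\cdot\frac{1}{|\A_j|}\leq\frac{1}{(\alpha-3\Delta)\binom nc}.\]
The corresponding bound holds for edges of size $c+1$ and $i>k-r$. So, putting $p^*=\bigl(1-\frac{3\Delta}{\min\{\alpha,\beta\}}\bigr)\MMS(n,k)$, we have
\begin{equation}\label{e:load}
p^*\sum_{i=1}^k\Prob(E_i=E)\leq1\qquad\text{for every edge $E$ of $H$.}
\end{equation}

Since $\sum_i|S_i|=mh$, we can apply Lemma~\ref{l:mixing} to $S_1,\ldots,S_k$. Permute the rows of the resulting matrix uniformly at random, add $\frac hk$ to every entry, and adjoin $(|P_1\cap X_0|,\ldots,|P_k\cap X_0|)$ as row $0$. Call this random matrix $\Pi$. Its $w$th row has sum $|X_w|$ for each $w\in\{0,\ldots,m\}$. The families $\A_j$ and $\B_j$ are invariant under permuting the blocks, so the $i$th column of $\Pi$ has the same distribution as the profile of $E_i$.

For each possible value $M$ of $\Pi$, take $\lfloor p^*\,\Prob(\Pi=M)\rfloor$ new colours. Assign each of them to $k$ uncoloured edges of $H$ whose profiles are the columns of $M$. Summing \eqref{e:load} over the edges with any one profile shows that we never run out of edges. The matrix $\Pi$ has at most $(h+1)^{k(m+1)}=e^{o(n)}$ possible values, whereas $\MMS(n,k)=e^{\Omega(n)}$. So the number of colours is at least
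\[p^*-e^{o(n)}=\bigl(1-O(\tfrac{\log n}{n})\bigr)\MMS(n,k).\]
Lemma~\ref{l:colouring} now gives a system with this many partitions. It is almost uniform because every edge of $H$ has size $c$ or $c+1$.
\end{proof}

\section{Conclusion}

The argument in Section~\ref{s:1b} uses only that the parts form an antichain of pairs and triples, with $rp$ triples and with every point in $p$ sets. It never uses the fact that these sets can be arranged into partitions. So we have also shown that the flat antichain theorem \cite{Kis,Lie} fails for regular antichains. The parts of the system in Lemma~\ref{l:construction} form a $p$-regular antichain with $kp$ sets, and no $p$-regular antichain with $kp$ sets on the same ground set lies in two consecutive levels.

All our counterexamples have $c=2$ and $\SP(n,k)-\AU(n,k)=1$. We do not know whether this difference can be arbitrarily large, or whether Conjecture~\ref{c:AU} fails for any parameter set with $c\geq3$. In particular, it may still hold when $k$ is fixed and $n$ is large, where Theorem~\ref{t:gap} shows that it is correct to within a factor of $1+O(\frac{\log n}{n})$. We have not tried to optimise the constants in that theorem. It would be interesting to know whether
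\[\frac{n}{\log n}\Bigl(1-\frac{\SP(n,k)}{\MMS(n,k)}\Bigr)\]
converges when $k$ and $r$ are fixed, and to find the order of the gap when $k$ grows with $n$.

\end{document}
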